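\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Misspecified Learning about a Learner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study misspecified Bayesian learning about an agent who is herself learning from private experience. Berk--Nash equilibrium treats her learning as finished. We show that this generically gives the wrong long-run prediction, although she does learn the truth. An observer whose model cannot fit the data forever attributes part of the discrepancy to an atypical history of private signals.

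In a principal--agent model we find the exact replacement for Berk's theorem: beliefs concentrate on the endpoints of optimal paths in a control problem. An isolated Kullback--Leibler minimizer survives if and only if it is a fixed point of the EM map. Self-confirming equilibria pass this test. Under a rank condition, for almost every true outcome distribution, no interior Berk--Nash equilibrium does. We sign the error and give conditions for almost-sure convergence to the new equilibrium. Generic failure extends to games with conditionally independent private monitoring, for all strategies under which play would settle on a smooth function of the state if the model were correct.
\end{abstract}

\section{Introduction}
We study a principal--agent relationship in which both sides learn. An agent chooses hidden effort and privately gathers experience about her productivity. Society observes her outcomes, reads them through a misspecified model, and decides how to assess her. Everyone is Bayesian, and society understands that effort responds to experience it cannot see. We ask where society's beliefs end up.

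The standard answer is Berk--Nash equilibrium \citep{EP}. In the long run the agent knows her productivity, so each productivity level implies an effort and an outcome distribution. Society should then settle on the level whose distribution is closest to the truth in Kullback--Leibler (KL) divergence. \citet{EL} prove this, under a separability assumption, for an agent who is told her productivity at the outset. They observe that uncertainty about others' behavior is inherent in games of incomplete information, and they pose its treatment under misspecification as an open question. We show that once the agent has to learn, the standard answer is generically false, and we find the correct one.

Two situations convey the idea.

Maya is finding out, week by week, how much she enjoys mathematics. The more she expects to enjoy it, the harder she works. Her school sees her grades and a noisy survey of her interest. It underestimates her talent, so her grades keep surprising it. Berk--Nash reasoning has the school weigh grades against surveys and overestimate her interest. But the school has another explanation: her earlier weeks may have been unrepresentative, so that she has been working under an impression that is now wearing off. This story requires a large deviation in her private sample, and is exponentially unlikely. Under misspecification, however, \emph{every} explanation of the data is exponentially unlikely, so the story never drops out. The school becomes certain of a level of interest that does not best fit its data.

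Next consider two firms that learn about demand from their own sales and do not see each other's prices. A firm whose model cannot account for its sales may revise its view of demand. It may also conclude that its rival has been misled by an unusual run of sales. A small dose of the second explanation improves the fit to first order and lowers the plausibility of the rival's sample only to second order. The firm therefore cannot settle on the Berk--Nash forecast, in which the rival agrees with it.

Theorem~\ref{t:law} gives society's posterior to exponential order, almost surely and along any sequence of assessments, convergent or not. The KL divergence is replaced by the value of a control problem over the agent's possible histories. The minimizers of this value define what we call \emph{path equilibrium}, and every limit of learning is such an equilibrium.

Theorem~\ref{t:test} says exactly when the two concepts agree. An isolated KL minimizer survives if and only if the experience that society imputes to the agent, given her outcomes, confirms it. Self-confirming equilibria, which include all interior equilibria in \citet{EL}, pass this test. When outcomes are rich enough to over-identify productivity, interior Berk--Nash equilibria generically fail it (Corollary~\ref{c:generic}). With one-dimensional productivity, Theorem~\ref{t:direction} locates the long-run belief between two existing predictions, and Theorem~\ref{t:conv} proves almost-sure convergence under monotone feedback.

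Section~\ref{s:impl} shows that the error can be of the same order as the distortion that Berk--Nash equilibrium is meant to measure. It also shows that no other steady-state concept can repair it: environments with identical steady-state primitives have different long-run beliefs. Section~\ref{s:games} turns to games in which all players learn privately, and proves generic failure without any restriction on discounting.

\section{Model}
\subsection{Setup}
An evaluator (E, he) and an agent (A, she) meet in periods $n=1,2,\dots$. The evaluator and the market see the same data and hold the same beliefs; we call them \emph{society}.

A's realized productivity takes values in a finite set $\mathcal S\subset\R^d$ whose convex hull $Z$ has nonempty interior. Its distribution belongs to the exponential family $f_0(s)e^{\theta\cdot s-\Lambda(\theta)}$, where $f_0>0$ and $\theta$ ranges over a compact convex set $\Theta$ with nonempty interior. We index the family by its mean $\beta=\nabla\Lambda(\theta)$ and write $f_\beta$, $\beta\in B=\nabla\Lambda(\Theta)$. The truth is $\beta^*\in B$. Both sides start from a prior $p_0$ with support $B$. Each period runs as follows.
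\begin{enumerate}
\item E publicly chooses an assessment $h_n$ from a compact Euclidean set $H$.
\item A privately chooses an effort $a_n$ from a compact convex Euclidean set $\mathcal A$.
\item A privately observes $S_n\sim f_{\beta^*}$, drawn independently over time.
\item A public outcome $X_n$ is drawn with density $g^*(x\mid h_n,a_n,S_n)$.
\end{enumerate}
Society is misspecified: it is sure that the density is $g$ rather than $g^*$. Densities are taken with respect to a fixed $\sigma$-finite measure, so outcomes may be discrete or continuous. Stage payoffs $u_{\rm A}(h,a,s)$ and $u_{\rm E}(h,a,s)$ are continuous and commonly known up to terms that do not affect choices. The market's reward is part of $u_{\rm A}$, which is strictly concave in $a$. Both players are myopic, and society learns only from outcomes.

Let $z_n=(S_1+\dots+S_n)/n$ be A's \emph{experience}, with $z_0\in Z$ arbitrary. Outcomes tell her nothing further about $\beta$, so her posterior $p_n(\cdot\mid z_n)$ is proportional to $e^{n(\theta\cdot z_n-\Lambda(\theta))}p_0$. Her forecast of $S_n$ and her optimal effort can thus be written $f_n(\cdot\mid z_{n-1})$ and $a_n(h_n,z_{n-1})$. Society knows these functions but not $z_{n-1}$. We write $\nu_n$ for its posterior on $z_n$ after $n$ periods. Its posterior on $\beta$ is $\int p_n(\cdot\mid z)\,\nu_n(dz)$.

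For $z\in Z$, let $\tilde z\in B$ be the maximum likelihood estimate, that is, the mean associated with the maximizer of $\theta\cdot z-\Lambda(\theta)$ on $\Theta$. Since $\Lambda$ is strongly convex on $\Theta$, the map $z\mapsto\tilde z$ is Lipschitz. We have $\tilde z=z$ whenever $z\in B$ or $\tilde z$ is interior to $B$. When $d=1$, $\tilde z$ is the projection of $z$ onto the interval $B$.

\begin{assumption}\label{a:reg}
\begin{enumerate}[(i)]
\item The maximizer $a(h,\beta)$ of $\sum_s f_\beta(s)u_{\rm A}(h,a,s)$ is smooth.
\item There is a function $\Gamma(x)\ge1$ that bounds the absolute values of $\log g$, $\log g^*$, and their first two derivatives in $(h,a)$. Each moment of $\Gamma(X)$ under $g^*$ is bounded uniformly in $(h,a,s)$.\footnote{Smooth means twice continuously differentiable near the convex hull of the domain. The bounds in (ii) hold on the convex hull of $H\times\mathcal A$.}
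\end{enumerate}
\end{assumption}
This assumption is maintained until Section~\ref{s:games}.

\subsection{Equilibrium}
\paragraph{Steady states.} In a steady state where productivity is $\beta$, society's joint distribution of outcome and productivity, and its outcome distribution, are
\[
\pi(x,s\mid\beta,h)=f_\beta(s)\,g(x\mid h,a(h,\beta),s),\qquad q(x\mid\beta,h)=\sum_s\pi(x,s\mid\beta,h).
\]
The true outcome distribution is $q^*(x\mid h)=\sum_sf_{\beta^*}(s)g^*(x\mid h,a(h,\beta^*),s)$. Put
\[
K(\beta,h)=\KL\bigl(q^*(\cdot\mid h)\,\|\,q(\cdot\mid\beta,h)\bigr),\qquad
V_{\rm E}(h,\beta)=\sum_sf_\beta(s)u_{\rm E}(h,a(h,\beta),s),
\]
and let $\BR(\beta)$ be the set of maximizers of $V_{\rm E}(\cdot,\beta)$.

\begin{definition}
A pair $(\hat h,\hat\beta)$ is a \emph{Berk--Nash equilibrium} if $\hat h\in\BR(\hat\beta)$ and $\hat\beta$ minimizes $K(\cdot,\hat h)$ on $B$. It is \emph{self-confirming} if $K(\hat\beta,\hat h)=0$, and \emph{interior} if $\hat\beta$ is interior to $B$.
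\end{definition}
This is the definition in \citet{EL}. It makes no reference to how A came to know her productivity.

\paragraph{Histories.} Define
\[
G(z,\lambda,h,x)=\log\frac{\sum_s\pi(x,s\mid\tilde z,h)e^{\lambda\cdot s}}{q^*(x\mid h)},\qquad
\bar G(z,\lambda,h)=\int G(z,\lambda,h,x)\,q^*(x\mid h)\,dx,
\]
\[
L(z,v,h)=\sup_{\lambda\in\R^d}\{\lambda\cdot v-\bar G(z,\lambda,h)\}.
\]
Think of $L(z,v,h)$ as the per-period cost, in log likelihood, of explaining the observed outcomes by an agent whose experience so far is $z$ and whose current draws average $v$.

Rescale the past to $[0,1]$. A \emph{history} is a measurable map $v:[0,1]\to Z$, and the experience it generates is $\bar v(t)=t^{-1}\int_0^tv$. Given a measurable assessment path $h(\cdot)$, the cost of the cheapest history ending at $z$ is
\begin{equation}\label{e:W}
W(z,h(\cdot))=\min\left\{\int_0^1L\bigl(\bar v(t),v(t),h(t)\bigr)\,dt\ :\ \bar v(1)=z\right\}.
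\end{equation}
Let $W^*(h(\cdot))=\min_zW(z,h(\cdot))$. For a constant assessment $h$, let
\[
\Psi(h)=\{\tilde z:\ W(z,h)=W^*(h)\}.
\]

\begin{definition}
A pair $(\hat h,\hat\beta)$ is a \emph{path equilibrium} if $\hat h\in\BR(\hat\beta)$ and $\hat\beta\in\Psi(\hat h)$.
\end{definition}

\subsection{Examples}\label{s:ex}
\paragraph{Career concerns.} Let $X=\eta+aS+\varepsilon$, with ability $\eta\sim N(\mu^*,1)$, noise $\varepsilon\sim N(0,h^{-1}-1)$, and $H\subset(0,1)$. Society is sure that mean ability is $\hat\mu\neq\mu^*$. A is rewarded with $hX$ plus terms she cannot affect, so $u_{\rm A}=has-a^2/2$ and $a(h,\beta)=h\beta$. This is the linear--quadratic model of \citet{EL}, with productivity learned on the job.

\paragraph{Education.} Let $S\in\{0,1\}$ record whether Maya enjoys the week's work, with $\beta^*$ interior to $B\subset(0,1)$. The outcome has two parts with independent errors. A survey $X^1\in\{0,1\}$ equals $S$ with a known probability in $(1/2,1)$. A grade is $X^2=h\mu^*+a+\varepsilon$ with $\varepsilon\sim N(0,1)$, so more demanding assessments load more heavily on talent $\mu^*$. The school is sure that talent is $\mu^*+\Delta$, with $\Delta\ne0$. Maya receives $hX^2$ and bears the cost $a^2/2-sa$, so with $\mathcal A=[0,2]$ we have $a(h,\beta)=h+\beta$. Assessments lie in a compact interval $H\subset(0,1)$. The school's payoff is $\gamma hs-(h-h_0)^2/2$, with $\gamma>0$ and $h_0$ interior to $H$.

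\section{Results}
\subsection{Preliminaries}
Suppose society believes $\beta$. From each outcome it forms an estimate of A's realized productivity,
\[
e(x\mid\beta,h)=\frac{\sum_s s\,\pi(x,s\mid\beta,h)}{q(x\mid\beta,h)},\qquad\text{with true mean}\qquad
M(\beta,h)=\int e(x\mid\beta,h)\,q^*(x\mid h)\,dx .
\]
We call $M$ the \emph{imputed experience}, and write $\tilde M$ for its image under $z\mapsto\tilde z$. The map $\beta\mapsto\tilde M(\beta,h)$ is a population step of the EM algorithm \citep{DLR}, with effort held at $a(h,\beta)$.

Let $\mathcal K(\beta,a)$ be the divergence of $\sum_sf_\beta(s)g(\cdot\mid h,a,s)$ from $q^*(\cdot\mid h)$, so that $K(\beta,h)=\mathcal K(\beta,a(h,\beta))$. If $\Sigma_\beta$ is the covariance matrix of $f_\beta$, then $\nabla_\beta\log f_\beta(s)=\Sigma_\beta^{-1}(s-\beta)$. Hence
\begin{equation}\label{e:fisher}
\partial_\beta\mathcal K(\beta,a(h,\beta))=-\Sigma_\beta^{-1}\bigl(M(\beta,h)-\beta\bigr).
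\end{equation}
Interior fixed points of $M$ are therefore the beliefs that satisfy the first-order condition for a best fit when conjectured effort is held fixed. That is the condition under the ``double misspecification'' of \citet{MY}, as recast by \citet{EL}. Berk--Nash equilibrium instead lets conjectured effort vary with $\beta$.

The following lemmas are proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:agent}
Uniformly in $(z,h)$, as $n\to\infty$, $p_n(\cdot\mid z)$ approaches $\delta_{\tilde z}$, $f_n(\cdot\mid z)\to f_{\tilde z}$, and $a_n(h,z)\to a(h,\tilde z)$.
\end{lemma}
In particular, A learns $\beta^*$ almost surely, and society is sure that she learns the truth.

\begin{lemma}\label{l:L}
The function $L$ is convex and lower semicontinuous in $v$, and infinite for $v\notin Z$. For $v\in Z$ it is bounded, and Lipschitz in $(z,h)$ uniformly in $v$. For some $c>0$,
\begin{equation}\label{e:L}
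L(z,v,h)\ge K(\tilde z,h)+c\,|v-M(\tilde z,h)|^2,\qquad L(z,M(\tilde z,h),h)=K(\tilde z,h).
\end{equation}
The minimum in \eqref{e:W} is attained. The value $W$ is lower semicontinuous in $z$, and Lipschitz in $h(\cdot)\in L^1$ uniformly in $z$.
\end{lemma}

\subsection{Main results}
The first result replaces the theorem of \citet{Berk}. Let $h^n(t)=h_{\lceil nt\rceil}$ be the rescaled path of realized assessments.

\begin{theorem}\label{t:law}
Let E use any strategy that depends on the public history. Almost surely, for every continuous $\phi:Z\to\R$,
\begin{equation}\label{e:laplace}
-\frac1n\log\int e^{-n\phi(z)}\nu_n(dz)-\min_{z\in Z}\bigl\{W(z,h^n)-W^*(h^n)+\phi(z)\bigr\}\longrightarrow0 .
\end{equation}
Almost surely, if $h_n\to\hat h$, then society's posterior on $\beta$ concentrates on $\Psi(\hat h)$. If in addition E is myopic and this posterior converges to $\delta_{\hat\beta}$, then $(\hat h,\hat\beta)$ is a path equilibrium.
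\end{theorem}

The second result compares $\Psi(h)$ with the KL minimizers.

\begin{theorem}\label{t:test}
Fix $h$ and omit it from the notation. Let $\hat\beta$ minimize $K$.
\begin{enumerate}[(i)]
\item Every $\beta\in\Psi$ satisfies $K(\beta)=W^*\ge K(\hat\beta)$.
\item If $\tilde M(\hat\beta)=\hat\beta$, then $\hat\beta\in\Psi$. In particular, every self-confirming equilibrium is a path equilibrium.
\item Conversely, if $\hat\beta\in\Psi$ and $\hat\beta$ is isolated among the minimizers of $K$, then $\tilde M(\hat\beta)=\hat\beta$. For interior $\hat\beta$ this condition is equivalent to
\begin{equation}\label{e:orth}
(\partial_\beta a)^{\!\top}\,\partial_a\mathcal K=0\quad\text{at }(\hat\beta,a(\hat\beta)).
\end{equation}
\item If $\hat\beta$ is interior and $K(\beta)-K(\hat\beta)\ge c_0|\beta-\hat\beta|^2$ on $B$ for some $c_0>0$, then
\[
|\beta-\hat\beta|\ge c_1|M(\hat\beta)-\hat\beta|\quad\text{for all }\beta\in\Psi.
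\]
The constant $c_1>0$ depends only on $c_0$, the exponential family, the distance from $\hat\beta$ to $\partial B$, and the bounds in Assumption~\ref{a:reg}.
\end{enumerate}
\end{theorem}

Berk--Nash equilibrium requires the direct effect of $\beta$ on the fit and its effect through effort to \emph{sum} to zero. Learning requires \emph{each} to vanish. This is more equations than unknowns, provided the two effects can be told apart.

\begin{assumption}\label{a:rank}
The outcome space is finite. There are finitely many Lipschitz maps $h^{(j)}:B\to H$ whose graphs cover that of $\BR$. For each $j$, with derivatives taken at fixed $h$ and evaluated at $h=h^{(j)}(\beta)$:
\begin{enumerate}[(i)]
\item for every interior $\beta$, the $d$ coordinates of $x\mapsto\nabla_\beta\log q(x\mid\beta,h)$ are linearly independent;
\item for almost every $\beta$, some coordinate of $x\mapsto e(x\mid\beta,h)-\beta$ lies outside their span.
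\end{enumerate}
\end{assumption}
The covering condition is automatic if $H$ is finite. Conditions (i) and (ii) hold, for instance, in the education example with a pass--fail grade whose pass rate has a positive derivative in effort.

\begin{corollary}\label{c:generic}
Under Assumption~\ref{a:rank}, replace the truth by $g^*(x\mid h,a,s)+\xi(x)$, where $\sum_x\xi(x)=0$ and the result is strictly positive. For Lebesgue-almost every such $\xi$, the probability that assessments and beliefs converge to an interior Berk--Nash equilibrium is zero.
\end{corollary}
If $\beta^*$ is interior, $\beta\mapsto q(\cdot\mid\beta,h)$ is injective for each $h$, and the misspecification is small, then all Berk--Nash equilibria are interior. Generically, none of them is then a limit of learning.

We next describe what happens instead.

\begin{theorem}\label{t:direction}
Let $d=1$, and let $K(\cdot,h)$ be strictly quasiconvex for each $h$, with minimizer $\beta_0(h)$.
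\begin{enumerate}[(i)]
\item $\Psi(h)$ is a single point $\psi(h)$, which is continuous in $h$. Under a constant assessment $h$, beliefs converge almost surely to $\delta_{\psi(h)}$.
\item Fix $h$. Suppose $\tilde M(\beta_0)>\beta_0$, and let $\beta_1$ be the smallest fixed point of $\tilde M$ above $\beta_0$. Then $\beta_0<\psi\le\beta_1$. The second inequality is strict if $\beta_1$ is interior and $K'(\beta_1)\neq0$. The case $\tilde M(\beta_0)<\beta_0$ is symmetric.
\end{enumerate}
\end{theorem}
The long-run belief thus lies between the prediction of \citet{EL} and the prediction under double misspecification.

For global convergence with endogenous assessment we use monotonicity.

\begin{assumption}\label{a:mono}
The hypotheses of Theorem~\ref{t:direction} hold and $H$ is an interval. The function $V_{\rm E}$ has increasing differences and a unique maximizer $h(\beta)$. Moreover $L(z,v,h)=L_0(z,v)+k(\tilde z,h)$, where $k$ has either increasing or decreasing differences.
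\end{assumption}
The additive form obtains when the outcome consists of a signal of $S$ that does not depend on $(h,a)$, and an independent signal of effort. The map $\Phi(\cdot)=h(\psi(\cdot))$ is continuous, so it has a fixed point and a path equilibrium exists.

\begin{theorem}\label{t:conv}
\begin{enumerate}[(i)]
\item Under Assumption~\ref{a:mono}, suppose $\Phi\circ\Phi$ has a unique fixed point $\hat h$. Then, from every prior with support $B$, assessments converge almost surely to $\hat h$ and beliefs to $\delta_{\psi(\hat h)}$.
\item Let $d$ be arbitrary and $H$ finite. Suppose $\BR(\beta)=\{\hat h\}$ for all $\beta\in\Psi(\hat h)$. If $\hat h$ is imposed for the first $T$ periods, the probability that E chooses $\hat h$ forever after tends to one as $T\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Proofs}
Theorem~\ref{t:law}, Corollary~\ref{c:generic} and Theorem~\ref{t:conv} are proved in Appendix~\ref{s:app}. Here we fix $h$ and omit it. Rescaling time in \eqref{e:W} shows that
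\begin{equation}\label{e:scale}
\int_0^TL(\bar v(t),v(t))\,dt\ge TW^*\quad\text{for every $T>0$ and every }v:[0,T]\to Z .
\end{equation}

\paragraph{Proof of Theorem~\ref{t:test}.}
Part (i). Let $v$ have cost $W^*$ and end at $z$. For $T<1$, \eqref{e:L} and \eqref{e:scale} give
\[
\int_T^1K\bigl(\widetilde{\bar v(t)}\bigr)\,dt\le\int_T^1L(\bar v,v)\,dt\le(1-T)W^*.
\]
Letting $T\uparrow1$ yields $K(\tilde z)\le W^*$. For $T>1$, extend $v$ by the constant $M(\tilde z)$. The added cost is $(T-1)K(\tilde z)+O((T-1)^2)$, and by \eqref{e:scale} it is at least $(T-1)W^*$. Letting $T\downarrow1$ yields $K(\tilde z)\ge W^*$.

Part (ii). If $\tilde M(\hat\beta)=\hat\beta$, the constant history $v\equiv M(\hat\beta)$ costs $K(\hat\beta)\le W^*$, so it is optimal. If $K(\hat\beta)=0$, then $q^*=q(\cdot\mid\hat\beta)$, and $M(\hat\beta)=\hat\beta$ by iterated expectations.

Part (iii). Let $v$ be optimal and end at $z$ with $\tilde z=\hat\beta$. By (i), its cost is $\min K$. By \eqref{e:L}, for almost every $t$ the point $b(t)=\widetilde{\bar v(t)}$ minimizes $K$ and $v(t)=M(b(t))$. Since $b$ is continuous on $(0,1]$ and $\hat\beta$ is isolated, $b\equiv\hat\beta$. Hence $z=M(\hat\beta)$, and so $\tilde M(\hat\beta)=\hat\beta$. At an interior minimizer, $\nabla K=0$ and \eqref{e:fisher} give $M(\hat\beta)-\hat\beta=\Sigma_{\hat\beta}(\partial_\beta a)^{\!\top}\partial_a\mathcal K$, which proves the equivalence with \eqref{e:orth}.

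Part (iv). Let $v$ be optimal, with $b$ as above and $b(1)=\beta$. Since $\hat\beta$ is interior, $|z-\hat\beta|\le C|\tilde z-\hat\beta|$ on $Z$. So \eqref{e:L} gives
\[
\int_0^1\bigl(|\bar v-\hat\beta|^2+|v-M(b)|^2\bigr)dt\le C\bigl(W^*-K(\hat\beta)\bigr)=C\bigl(K(\beta)-K(\hat\beta)\bigr)\le C'|\beta-\hat\beta|^2 .
\]
By Fubini's theorem, $\int_0^1t(\bar v-\hat\beta)\,dt=\int_0^1(1-t)(v-\hat\beta)\,dt$. Write
\[
v-\hat\beta=[v-M(b)]+[M(b)-M(\hat\beta)]+[M(\hat\beta)-\hat\beta].
\]
As $M$ is Lipschitz, we obtain $\frac12|M(\hat\beta)-\hat\beta|\le C\int_0^1(|\bar v-\hat\beta|+|v-M(b)|)\,dt$. The Cauchy--Schwarz inequality completes the proof. \qed

\paragraph{Proof of Theorem~\ref{t:direction}.}
We use one construction twice. Given $y_1\in Z$, solve
\begin{equation}\label{e:flow}
t\,y'(t)=M(\tilde y(t))-y(t),\qquad y(1)=y_1,
\end{equation}
backward in time. Since $(ty)'=M(\tilde y)$, this is the experience generated by the draws $v=M(\tilde y)$, whose flow cost is $K(\tilde y)$.

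Suppose $K(\tilde y_1)<W^*$, and $y$ stays in the set $\{z\in Z:K(\tilde z)\le W^*\}$ either on all of $(0,1]$ or until it reaches a minimizer of $W$ at some time $\tau\in(0,1)$. In the first case $v$ is a history that costs less than $W^*$. In the second case we obtain such a history by placing on $[0,\tau]$ a rescaled optimal history that ends at $y(\tau)$. Both cases are therefore impossible.

Part (i). Suppose $z_1<z_2$ minimize $W$ and $\tilde z_1<\tilde z_2$. By Theorem~\ref{t:test}(i) and strict quasiconvexity, $K(\tilde z)\le W^*$ on $[z_1,z_2]$, strictly so on $(\tilde z_1,\tilde z_2)$. Start \eqref{e:flow} in the latter interval. The solution either stays in $[z_1,z_2]$ or reaches an endpoint, a contradiction. So $\Psi(h)$ is a singleton. By Lemma~\ref{l:L} the minimizers of $W(\cdot,h)$ form an upper hemicontinuous correspondence, so $\psi$ is continuous. Convergence follows from Theorem~\ref{t:law}.

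Part (ii). By Theorem~\ref{t:test}, $\psi\ne\beta_0$ and $K(\beta_0)<K(\psi)=W^*$. Suppose $\psi<\beta_0$, and let $z_1$ minimize $W$. Then $K(\tilde z)\le W^*$ on $[z_1,\beta_0]$. Start \eqref{e:flow} at $\beta_0$. The equation is autonomous in $\log t$ and $y'(1)>0$, so $y$ falls monotonically as $t$ decreases. It stays in $[z_1,\beta_0]$ or reaches $z_1$, again a contradiction. Hence $\psi>\beta_0$.

The constant history $M(\beta_1)$ costs $K(\beta_1)$. So $K(\psi)\le K(\beta_1)$, and $\psi\le\beta_1$. Finally, let $\beta_1$ be interior with $K'(\beta_1)>0$. The second derivative of $\bar G$ in $\lambda$ is an average of positive variances, and is bounded away from zero for $|\lambda|\le1$. Thus, for $z$ near $\beta_1$,
\[
L(z,z)\le K(z)+C|M(z)-z|^2=K(z)+O(|z-\beta_1|^2).
\]
A constant history slightly below $\beta_1$ costs less than $K(\beta_1)$, so $\psi<\beta_1$. \qed

\section{Implications}\label{s:impl}
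We first return to Maya. We state the result for underestimated talent; the inequalities are reversed when $\Delta>0$.

\begin{proposition}\label{p:maya}
In the education example with $\Delta<0$:
\begin{enumerate}[(i)]
\item $\beta^*<\psi(h)<\beta_0(h)$ for every $h$, so learning converges to a Berk--Nash equilibrium with probability zero.
\item As $\Delta\to0$, both $\beta_0(h)-\beta^*$ and $\beta_0(h)-\psi(h)$ are of exact order $|\Delta|$.
\item If $\gamma$ is small enough, assessments and beliefs converge almost surely. The limit assessment is not used in any Berk--Nash equilibrium.
\end{enumerate}
\end{proposition}

The error is thus a nonvanishing fraction of the predicted distortion, however small the stereotype.

One might hope to restore a steady-state analysis by changing the definition of equilibrium. The next result rules this out. Let A observe $r$ independent draws from $f_\beta$ each period, of which only the first affects payoffs and the outcome. For every $r$ she learns $\beta^*$. The outcome distributions at each $(h,a,\beta)$, the payoffs, and the long-run effort $a(h,\beta)$ do not depend on $r$. Let $\Psi_r$ denote the set of long-run beliefs.

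\begin{proposition}\label{p:draws}
Fix $h$. Suppose $K(\cdot,h)$ has a unique minimizer $\beta_0$, which is interior and satisfies $M(\beta_0,h)\neq\beta_0$. Then $\beta_0\notin\Psi_r(h)$ for every $r$, while $\sup_{\beta\in\Psi_r(h)}|\beta-\beta_0|\to0$ as $r\to\infty$.
\end{proposition}

The same steady-state primitives therefore produce infinitely many different long-run beliefs. Berk--Nash equilibrium is recovered as the limit in which the agent learns much faster than society. In Maya's case, at a given assessment, giving her much better private feedback moves the school's belief toward $\beta_0$ and hence \emph{away} from the truth. The school can no longer put her grades down to her having misjudged herself.

\section{Games with private monitoring}\label{s:games}
So far one party knew everything that the other knew. We now consider the opposite case, in which each player has information of his own and must forecast the forecasts of others.

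\paragraph{Preliminaries.} There are finitely many players. Player $i$ chooses actions from a compact Euclidean set and observes only a private signal in a finite set $Y_i$. The players share a prior $p_0$ with compact support $B\subset\R^d$. They believe that each period's signal profile has the distribution $q(y\mid\beta,a)>0$, whereas the truth is $q^*(y\mid a)>0$. Both are smooth, and subscripts denote marginals. Fix a profile of pure strategies, which map own past signals to actions. Each player knows the profile and updates by Bayes' rule. We require only that play would settle if the model were correct.

\begin{assumption}\label{a:consistent}
There is a smooth map $\alpha$ from $B$ to action profiles such that, when $\beta\sim p_0$ and signals follow $q$, $a_n-\alpha(\beta)\to0$ in probability.
\end{assumption}
We interpret $\alpha(\beta)$ as the equilibrium of the game in which $\beta$ is known. The assumption places no restriction on discounting. Lemma~\ref{l:monotone} in the appendix verifies it for myopic equilibrium play in strongly monotone games.

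Take beliefs $(\hat\beta_i)_i$, let $\hat a_i=\alpha_i(\hat\beta_i)$, and put
\[
Q_i(\cdot\mid\beta,\beta')=q_i(\cdot\mid\beta,\hat a_i,\alpha_{-i}(\beta')),\qquad
\mathcal K_i(\beta,\beta')=\KL\bigl(q_i^*(\cdot\mid\hat a)\,\|\,Q_i(\cdot\mid\beta,\beta')\bigr).
\]
Here $\beta$ is the state and $\beta'$ is the state on which the others act. The beliefs form a \emph{Berk--Nash equilibrium} if each $\hat\beta_i$ minimizes $\mathcal K_i(\beta,\beta)$. Learning \emph{converges} to it if $a_n\to\hat a$ and each player's forecast of his next signal converges to $Q_i(\cdot\mid\hat\beta_i,\hat\beta_i)$.

Let $D_i$ and $D_i'$ be the gradients of $\log Q_i$ in $\beta$ and in $\beta'$ at $(\hat\beta_i,\hat\beta_i)$, viewed as functions on $Y_i$. The \emph{rank condition} has two parts. For every $i$ and every interior $\hat\beta_i$, the coordinates of $D_i+D_i'$ are linearly independent. For some $i$ and almost every $\hat\beta_i$, some coordinate of $D_i'$ lies outside their span.

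\paragraph{Results.}
\begin{theorem}\label{t:games}
Let Assumption~\ref{a:consistent} hold, and let $\chi_{\beta'}=q_{-i}(\cdot\mid\beta',\alpha(\beta'))$.
\begin{enumerate}[(i)]
\item Almost surely, if $a_n\to\hat a$ and player $i$'s forecast converges to $\hat q$, then for all $\beta,\beta'\in B$,
\begin{equation}\label{e:games}
\KL\bigl(q_i^*(\cdot\mid\hat a)\,\|\,\hat q\bigr)\le\KL\bigl(q_i^*(\cdot\mid\hat a)\otimes\chi_{\beta'}\,\|\,q(\cdot\mid\beta,\hat a_i,\alpha_{-i}(\beta'))\bigr).
\end{equation}
\item Suppose $q=\prod_iq_i$. Almost surely, if learning converges to an interior Berk--Nash equilibrium, then $\partial_\beta\mathcal K_i=\partial_{\beta'}\mathcal K_i=0$ at $(\hat\beta_i,\hat\beta_i)$ for every $i$.
\item Suppose also that the rank condition holds. Replace the truth by $q^*(y\mid a)+\xi(y)>0$, with $\sum_y\xi(y)=0$. For almost every $\xi$, under every strategy profile that satisfies Assumption~\ref{a:consistent} with the given $\alpha$, learning converges to an interior Berk--Nash equilibrium with probability zero.
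\end{enumerate}
\end{theorem}

Part (ii) is the counterpart of \eqref{e:orth}. The proof does not solve the infinite regress of beliefs. Assumption~\ref{a:consistent} already supplies many signal histories that lead the others to play $\alpha_{-i}(\beta')$, and player $i$ gives those histories weight even when he thinks the state is $\beta$.

\section{Discussion}
\paragraph{Why Berk's theorem does not apply.} Conditional on $\beta$ and a constant assessment, society's outcome process is asymptotically i.i.d.\ with density $q(\cdot\mid\beta,h)$. This approximation is accurate on histories that are typical under the model. If $K>0$, the observed history is exponentially atypical. Its likelihood is then governed by how A would have behaved after rare private histories, which the steady state does not record.

\paragraph{Scope.} Theorem~\ref{t:law} uses myopic effort and the sufficiency of A's private draws for $\beta$. Global convergence with endogenous assessment is proved only under the conditions of Theorem~\ref{t:conv}(i). In Section~\ref{s:games} we obtain necessary conditions rather than the limit itself, and generic failure is proved for conditionally independent signals. The exact limit under two-sided private learning remains open.

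\section{Related literature}
\paragraph{Misspecified Bayesian learning.} \citet{EP} show that stable behavior must be Berk--Nash when players regard their environment as stationary. \citet{EPY} derive the dynamics of action frequencies, \citet{FLS} refine the set of limits, and \citet{HKS} and \citet{FII} prove convergence. \citet{Jin} selects among KL minimizers. In these analyses limit beliefs minimize a one-period divergence; here they generically do not. \citet{MY} study strategic players who believe they can infer each other's actions. The closest paper is \citet{EL}, whose framework we adapt. Their agent knows her productivity, so our results do not contradict theirs. The bounding argument in Theorem~\ref{t:conv}(i) follows \citet{HKS18} and \citet{FII}.

\paragraph{Higher-order beliefs.} Large deviations in others' private samples drive common learning in \citet{CEMS} and the speed of social learning in \citet{HMST}. Those models are correctly specified, and the deviations do not bias limit beliefs.

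\paragraph{Statistics and large deviations.} \citet{Shalizi} shows that with dependent data, posteriors concentrate on minimizers of a divergence \emph{rate}, assuming that the rate exists. \citet{DM} treat misspecified stationary hidden Markov models. Our hidden state is a nonstationary running average, and we compute the rate and show that it differs from the divergence of the limiting model. Control problems like \eqref{e:W} give the large deviations of urns and reinforced chains \citep{Franchini,BW}. Large deviations for filters of diffusions are studied by \citet{PZ} and \citet{RBA}. Our proof uses the classical blocking and tilting method, conditionally on misspecified and endogenous observations. Lemma~\ref{l:agent} is a version of the uniform consistency of \citet{DF}.

\appendix
\section{Proofs}\label{s:app}
The letters $c$ and $C$ denote positive constants that may change from line to line.

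\subsection{Preliminary lemmas}
\paragraph{Proof of Lemma~\ref{l:agent}.}
Let $\theta(z)$ maximize $\theta\cdot z-\Lambda(\theta)$ on $\Theta$. At distance at least $\epsilon$ from $\theta(z)$, this function is at least $c\epsilon^2$ below its maximum. Within distance $\delta$, it is at most $C\delta$ below. The prior mass of $\delta$-balls centered in $\Theta$ is bounded away from zero. Taking $C\delta<c\epsilon^2$ proves uniform concentration, and hence the claim about $f_n$. The claim about $a_n$ follows from compactness and the uniqueness of $a(h,\beta)$. \qed

\paragraph{Proof of Lemma~\ref{l:L}.}
Let $\sigma(\lambda)=\max_s\lambda\cdot s$ be the support function of $Z$. Uniformly in $\lambda$, the function $G-\sigma(\lambda)$ is bounded by $C\Gamma(x)$ and is $C\Gamma(x)$-Lipschitz in $(z,h)$. Also, from $|e^u-e^w|\le|u-w|(e^u+e^w)$,
\begin{equation}\label{e:dens}
|g^*(x\mid h,a,s)-g^*(x\mid h',a',s)|\le C\Gamma(x)\,|(h,a)-(h',a')|\,\bigl(g^*(x\mid h,a,s)+g^*(x\mid h',a',s)\bigr).
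\end{equation}
So $\bar G-\sigma$ is bounded and Lipschitz in $(z,h)$, uniformly in $\lambda$. The first claims follow by taking conjugates.

At $\lambda=0$, $\bar G$ has value $-K$ and gradient $M$. Its Hessian in $\lambda$ is an average of covariance matrices of distributions on $\mathcal S$. Hence
\begin{equation}\label{e:Gbound}
-K+\lambda\cdot M\le\bar G\le-K+\lambda\cdot M+C|\lambda|^2,
\end{equation}
which gives \eqref{e:L}.

Histories form a weakly compact subset of $L^2$, and weak convergence of $v$ implies pointwise convergence of $\bar v$. With the first argument of $L$ frozen, the cost is convex and, by Fatou's lemma, strongly lower semicontinuous. It is therefore weakly lower semicontinuous. Since $L$ is Lipschitz in $(z,h)$, the claims about $W$ follow. \qed

\subsection{Proof of Theorem~\ref{t:law}}
By uniform approximation we may take $\phi$ Lipschitz. Bayes' rule gives $\int e^{-n\phi}d\nu_n=F_n(\phi)/F_n(0)$, where
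\[
F_n(\phi)=\sum_{s_1,\dots,s_n}e^{-n\phi(z_n)}\prod_{k=1}^n\frac{f_k(s_k\mid z_{k-1})\,g(X_k\mid h_k,a_k(h_k,z_{k-1}),s_k)}{q^*(X_k\mid h_k)}
\]
and $z_k$ is the running average of the summation variables. It suffices to show that
\begin{equation}\label{e:goal}
-\tfrac1n\log F_n(\phi)-\min_z\{W(z,h^n)+\phi(z)\}\to0 .
\end{equation}

\paragraph{Step 1: laws of large numbers.} Given the entire past, $X_k$ has density $\sum_sf_{\beta^*}(s)g^*(x\mid h_k,a_k,s)$. By Lemma~\ref{l:agent}, $a_k-a(h_k,\beta^*)\to0$ almost surely. By \eqref{e:dens}, for any function bounded by $C\Gamma$, its conditional mean differs from its mean under $q^*(\cdot\mid h_k)$ by $o(1)$. The strong law for martingale differences with bounded variances now gives the following, almost surely.
\begin{enumerate}[(a)]
\item $\Gamma(X_n)=o(n)$, and $\sum_{k\in I}\Gamma(X_k)\le C|I|+o(n)$ uniformly over intervals $I\subset\{1,\dots,n\}$.
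\item For each $R$, the sums over such intervals of $G(z,\lambda,h_k,X_k)-\bar G(z,\lambda,h_k)$, and of its gradient in $\lambda$, are $o(n)$ uniformly in $z\in Z$ and $|\lambda|\le R$.
\end{enumerate}
Uniformity in $(z,\lambda)$ follows from a finite net, because $G$ and $\nabla_\lambda G$ are $C\Gamma(x)$-Lipschitz in these variables. The rest of the argument is deterministic and takes place on this event.

By Lemma~\ref{l:agent} and (a), replacing the $k$th numerator in $F_n$ by $\pi(X_k,s_k\mid\tilde z_{k-1},h_k)$ for all $k$ changes $\log F_n$ by $o(n)$. We make this replacement.

\paragraph{Step 2: blocks.} Fix integers $N,R\ge2$. Below, $C$ does not depend on $n$, $N$ or $R$, and $o(\cdot)$ refers to $n\to\infty$. Dropping fewer than $N$ final periods changes both terms in \eqref{e:goal} by $o(1)$. So assume $n=Nm$, and split the periods into consecutive blocks $I_1,\dots,I_N$ of length $m$.

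For $u=(u_1,\dots,u_N)\in Z^N$, put $\bar u_j=(u_1+\dots+u_j)/j$. If a sequence $(s_k)$ has block means $u$, then $|z_{k-1}-\bar u_j|\le C/j$ for $k\in I_j$. By (a), \emph{freezing} $z_{k-1}$ at $\bar u_j$ throughout each block changes the logarithm of the sequence's weight by at most $Cn(\log N)/N+o(n)$.

Define
\[
\bar G_j(z,\lambda)=\frac1m\sum_{k\in I_j}\bar G(z,\lambda,h_k),\qquad \ell_j(z,w)=\sup_\lambda\{\lambda\cdot w-\bar G_j(z,\lambda)\}.
\]
The conjugate of a sum of finite convex functions is the infimal convolution of their conjugates \citep[Theorem~16.4]{Rock}. Thus $\ell_j(z,w)$ is the least average of $L(z,v_k,h_k)$ over $(v_k)_{k\in I_j}$ with mean $w$. It lies in $[0,C]$ for $w\in Z$, and it is $C$-Lipschitz in $z$.

A history $v$ with block means $u$ also satisfies $|\bar v(t)-\bar u_j|\le C/j$ on the $j$th block. Freezing $\bar v$, and using convexity of $L$ within each period, we get
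\begin{equation}\label{e:disc}
\Bigl|\min_z\{W(z,h^n)+\phi(z)\}-w_n\Bigr|\le\frac{C\log N}N,\qquad
w_n=\min_{u\in Z^N}\Bigl\{\frac1N\sum_j\ell_j(\bar u_j,u_j)+\phi(\bar u_N)\Bigr\}.
\end{equation}

\paragraph{Step 3: bounded tilts.} Given $u\in Z^N$, let $\lambda_j$ maximize $\lambda\cdot u_j-\bar G_j(\bar u_j,\lambda)$ over $|\lambda|\le R$. Put $u_j'=\nabla_\lambda\bar G_j(\bar u_j,\lambda_j)\in Z$, so that $\ell_j(\bar u_j,u'_j)=\lambda_j\cdot u_j'-\bar G_j(\bar u_j,\lambda_j)$. The first-order condition gives $\lambda_j\cdot(u_j-u_j')=R|u_j-u_j'|$. Therefore
\begin{equation}\label{e:tilt}
\ell_j(\bar u_j,u_j')+R|u_j-u_j'|=\lambda_j\cdot u_j-\bar G_j(\bar u_j,\lambda_j)\le\ell_j(\bar u_j,u_j)\le C.
\end{equation}
In particular $|u_j-u_j'|\le C/R$.

\paragraph{Step 4: upper bound.} With experience frozen at $\bar u_j$, the total weight of the sequences on $I_j$ with mean $u_j$ is at most
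\[
\exp\Bigl(-m\lambda_j\cdot u_j+\sum_{k\in I_j}G(\bar u_j,\lambda_j,h_k,X_k)\Bigr)\le\exp\bigl(-m\,\ell_j(\bar u_j,u_j')+o(n)\bigr),
\]
by (b) and \eqref{e:tilt}. Replacing $\bar u_j$ by $\bar u_j'$ in $\ell_j$ and $\phi$ costs at most $C/R$. Only polynomially many vectors $u$ arise as block means. Hence
\[
\tfrac1n\log F_n(\phi)\le-w_n+C/R+C(\log N)/N+o(1).
\]

\paragraph{Step 5: lower bound.} Let $u$ attain $w_n$. On $I_j$, draw the $s_k$ independently, with probabilities proportional to $\pi(X_k,s\mid\widetilde{\bar u_j},h_k)e^{\lambda_j\cdot s}$. By (b), their average has mean $u_j'+o(1)$, and its variance is $O(1/m)$. For large $n$ it lies within $R^{-2}$ of $u_j'$ with probability at least $1/2$. Undoing the tilt, the frozen weight of this set of sequences is at least
\[
\tfrac12\exp\bigl(-m\,\ell_j(\bar u_j,u_j')-m/R-o(n)\bigr)\ge\exp\bigl(-m\,\ell_j(\bar u_j,u_j)-m/R-o(n)\bigr).
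\]
A sequence that belongs to this set in every block has block means within $C/R$ of $u$. Its experience on $I_j$ is thus within $C/R+C/j$ of $\bar u_j$, and its final experience is within $C/R$ of $\bar u_N$. Unfreezing gives
\[
\tfrac1n\log F_n(\phi)\ge-w_n-C/R-C(\log N)/N-o(1).
\]
Combine the two bounds with \eqref{e:disc}. Letting $n\to\infty$ and then $N,R\to\infty$ proves \eqref{e:goal}.

\paragraph{Step 6: consequences.} For closed $F\subset Z$, take $\phi=\operatorname{dist}(\cdot,F)$ in \eqref{e:laplace}. Since $\nu_n(F)\le\int e^{-n\phi}d\nu_n$, we obtain:
\begin{equation}\label{e:conc}
\text{if }W(\cdot,h^n)-W^*(h^n)\ge c\text{ on a fixed neighborhood of $F$ for all large $n$, then }\nu_n(F)\to0 .
\end{equation}
If $h_n\to\hat h$, then $W(\cdot,h^n)\to W(\cdot,\hat h)$ uniformly. By lower semicontinuity, \eqref{e:conc} applies to every closed set that contains no minimizer of $W(\cdot,\hat h)$.

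By Lemma~\ref{l:agent}, society's posterior on $\beta$ approaches the image of $\nu_n$ under $z\mapsto\tilde z$. By the same lemma, E's objective in period $n+1$ is
\begin{equation}\label{e:Eobj}
\int V_{\rm E}(h,\tilde z)\,\nu_n(dz)+o(1),\quad\text{uniformly in }h.
\end{equation}
The remaining claims follow. \qed

\subsection{Omitted proofs}
\paragraph{Proof of Corollary~\ref{c:generic}.}
Let $p=q^*(\cdot\mid\hat h)+\xi$ be the true outcome distribution at a limit $(\hat h,\beta)$ that is an interior Berk--Nash equilibrium, with $\hat h=h^{(j)}(\beta)$. The first-order condition places $p$ in the affine space
\[
P(\beta)=\Bigl\{p:\ \sum_xp(x)=1,\ \sum_xp(x)\nabla_\beta\log q(x\mid\beta,\hat h)=0\Bigr\}.
\]
The scores are linearly independent and have mean zero under $q$. So with $J$ outcomes, $P(\beta)$ has dimension $J-1-d$ and contains $q(\cdot\mid\beta,\hat h)$. By Theorems~\ref{t:law} and~\ref{t:test}(iii), almost surely either the Hessian of $K$ is singular or $M(\beta)=\beta$. That is,
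\[
\det\sum_xp(x)\nabla^2_\beta\log q(x\mid\beta,\hat h)=0\qquad\text{or}\qquad\sum_xp(x)\bigl(e(x\mid\beta,\hat h)-\beta\bigr)=0 .
\]
The first polynomial does not vanish identically on $P(\beta)$: at $p=q$ the matrix is minus the Fisher information. The second equation holds on all of $P(\beta)$ only if each coordinate of $e-\beta$ lies in the span of the scores, which is excluded for almost every $\beta$. So for almost every $\beta$, the admissible $p$ form a null subset of $P(\beta)$.

Locally in $\beta$, Cramer's rule parametrizes $P(\beta)$ as $p(\beta,w)$, with $w\in\R^{J-1-d}$. This map is affine in $w$ and locally Lipschitz in $(\beta,w)$. By Fubini's theorem, the admissible pairs $(\beta,w)$ form a null set in $\R^{J-1}$. The map $(\beta,w)\mapsto\xi=p(\beta,w)-q^*(\cdot\mid h^{(j)}(\beta))$ is locally Lipschitz into a space of the same dimension, so the image of that set is null. Take the union over $j$ and over countably many charts. \qed

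\paragraph{Proof of Theorem~\ref{t:conv}.}
Part (i). Let $h^-=\liminf h_n$ and $h^+=\limsup h_n$. Suppose first that $k$ has decreasing differences.

Consider a path $h(\cdot)\le h^+$ and a point $z$ with $\tilde z>\psi(h^+)$. Let $v$ attain $W(z,h(\cdot))$, and let $v^+$ attain $W^*(h^+)$. Then $\bar v\wedge\bar v^+$ and $\bar v\vee\bar v^+$ are generated by the histories obtained by exchanging $v$ and $v^+$ on $\{\bar v>\bar v^+\}$; here we use that $v=v^+$ almost everywhere on $\{\bar v=\bar v^+\}$. Evaluate the lower history under $h(\cdot)$, and the upper one, which ends at $z$, under $h^+$. The exchange preserves the sum of the $L_0$ terms. By decreasing differences, it weakly lowers the sum of the $k$ terms. Hence
\begin{equation}\label{e:lattice}
W(z,h(\cdot))-W^*(h(\cdot))\ge W(z,h^+)-W^*(h^+).
\end{equation}
For each $\epsilon>0$, the right side is bounded away from zero on $\{\tilde z\ge\psi(h^+)+\epsilon\}$. Applied to constant paths, \eqref{e:lattice} shows that $\psi$ is increasing.

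Replacing $h^n$ by $h^n\wedge h^+$ changes $W$ by $o(1)$. So \eqref{e:conc}, \eqref{e:lattice} and the symmetric bound imply that beliefs concentrate on $[\psi(h^-),\psi(h^+)]$. If $k$ has increasing differences, reverse the order on $H$ in this argument. Then $\psi$ is decreasing and beliefs concentrate on $[\psi(h^+),\psi(h^-)]$.

By \eqref{e:Eobj}, each limit point of $(h_n)$ is optimal for some belief supported on this interval. Since $V_{\rm E}$ has increasing differences and unique maximizers, $h(\cdot)$ is increasing and $[h^-,h^+]$ lies between $\Phi(h^-)$ and $\Phi(h^+)$. Whether $\Phi$ is increasing or decreasing, it follows that $\Phi(\Phi(h^+))\ge h^+$ and $\Phi(\Phi(h^-))\le h^-$. So the continuous map $\Phi\circ\Phi$ has a fixed point weakly above $h^+$ and one weakly below $h^-$. Uniqueness gives $h^-=h^+=\hat h$, and Theorem~\ref{t:law} gives the convergence of beliefs.

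Part (ii). Consider the process in which $\hat h$ is imposed forever. By Theorem~\ref{t:law} and \eqref{e:Eobj}, there is an almost surely finite time $\tau$ after which $\hat h$ is E's unique optimal choice. On $\{\tau\le T\}$, the process in which $\hat h$ is imposed for only $T$ periods coincides with this one. The probability of that event tends to one. \qed

\paragraph{Proof of Proposition~\ref{p:maya}.}
Let $K_1(\beta)$ be the divergence for the survey alone. It has $K_1''>0$ and is minimized at $\beta^*$. Since the grade is independent of $S$ given effort,
\[
K=K_1+k,\qquad L=L_0+k,\qquad k(\beta,h)=\tfrac12(h\Delta+\beta-\beta^*)^2 .
\]
By \eqref{e:fisher}, $M(\beta)-\beta=-\beta(1-\beta)K_1'(\beta)$, so $\beta^*$ is the only fixed point of $\tilde M$. Since $K'(\beta^*)=h\Delta<0$, we have $\beta_0>\beta^*$ and $\tilde M(\beta_0)<\beta_0$. Part (i) follows from Theorems~\ref{t:law} and~\ref{t:direction}.

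For small $\Delta$, $\beta_0-\beta^*=-h\Delta/(1+K_1''(\beta^*))+o(\Delta)$. So $M(\beta_0)-\beta_0$ is of exact order $|\Delta|$. As $K''\ge1$, Theorem~\ref{t:test}(iv) and part (i) give part (ii).

The cross-partial of $k$ is $\Delta$, so Assumption~\ref{a:mono} holds. We have $K(\psi(h),h)=W^*(h)$, where $K$ and $W^*$ are Lipschitz in $h$. By part (i) and compactness, $\partial_\beta K$ is bounded away from zero near the graph of $\psi$. So $\psi$, which does not depend on $\gamma$, is Lipschitz. For small $\gamma$ we have $h(\beta)=h_0+\gamma\beta$, and $\Phi$ is a contraction. Theorem~\ref{t:conv}(i) gives convergence. Since $h(\cdot)$ is injective and $\psi(\hat h)\ne\beta_0(\hat h)$, the limit $\hat h$ is not a Berk--Nash assessment. \qed

\paragraph{Proof of Proposition~\ref{p:draws}.}
The average of the $r$ draws is sufficient for $\beta$. Take it as the private signal, and replace $g$, $g^*$ and the payoffs by their conditional expectations given it. This is an instance of our model with the same $B$, $K$ and map $z\mapsto\tilde z$. Let $\Lambda_\beta(\lambda)=\log\sum_sf_\beta(s)e^{\lambda\cdot s}$. Then
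\[
\bar G_r(z,\lambda)=\bar G(z,\lambda/r)+(r-1)\Lambda_{\tilde z}(\lambda/r),\qquad M_r(\beta)-\beta=(M(\beta)-\beta)/r .
\]
Theorem~\ref{t:test}(iii) gives $\beta_0\notin\Psi_r$. By the first inequality in \eqref{e:Gbound}, for large $r$,
\[
W_r^*\le L_r(\beta_0,\beta_0)\le K(\beta_0)+(r-1)\,\Lambda^*_{\beta_0}\Bigl(\beta_0-\frac{M(\beta_0)-\beta_0}{r-1}\Bigr)=K(\beta_0)+O(1/r),
\]
because the conjugate $\Lambda_{\beta_0}^*$ is smooth near $\beta_0$ and has its minimum, zero, there. By Theorem~\ref{t:test}(i), $K\le K(\beta_0)+O(1/r)$ on $\Psi_r$. Since $\beta_0$ is the unique minimizer, $\Psi_r$ shrinks to it. \qed

\paragraph{Proof of Theorem~\ref{t:games}.}
Part (i). Put $p=q_i^*(\cdot\mid\hat a)$. By the martingale strong law, almost surely on the event in question, the empirical distribution of $i$'s signals converges to $p$. Fix such a realization. Let $P_n$ be the probability that the model assigns to his first $n$ signals. It is the product of his forecasts, so
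\begin{equation}\label{e:loss}
\tfrac1n\log P_n\to\sum_yp(y)\log\hat q(y).
\end{equation}
Fix $\beta,\beta'$ and $\epsilon>0$. Restricting the prior to the $\epsilon$-ball $U$ around $\beta$ gives
\[
P_n\ge p_0(U)\,e^{-C\epsilon n}\sum_{\mathbf y}F(\mathbf y),\qquad
F(\mathbf y)=\prod_{k\le n}q\bigl(y_{i,k},y_{-i,k}\mid\beta,a_{i,k},a_{-i,k}\bigr).
\]
Here $\mathbf y=(y_{-i,k})_{k\le n}$ ranges over the others' signal histories, and $a_{-i,k}$ is the action profile that $\mathbf y$ induces.

Now run an auxiliary copy of the whole game under the model, with its own copy of player $i$. Draw its state $b$ from the prior conditioned on the $\epsilon$-ball around $\beta'$, and call its actions $a_k'$. By Assumption~\ref{a:consistent}, $a_k'-\alpha(b)\to0$ in probability. Let $\rho$ be the law of the others' signals in this copy. With $\Ent$ denoting Shannon entropy, Jensen's inequality gives
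\[
\log\sum_{\mathbf y}F(\mathbf y)\ge\E_\rho\log F+\Ent(\rho).
\]
Given $b$ and the entire auxiliary past, $y_{-i,k}$ has the law $q_{-i}(\cdot\mid b,a_k')$. Conditioning lowers entropy, so the chain rule yields
\[
\Ent(\rho)\ge\sum_{k\le n}\E\,\Ent\bigl(q_{-i}(\cdot\mid b,a_k')\bigr)\ge n\Ent(\chi_{\beta'})-C\epsilon n-o(n).
\]
The others' actions depend only on their own signals, so the actions that $\mathbf y$ induces in $F$ are $a'_{-i,k}$. Using $a_{i,k}\to\hat a_i$ and the convergence of $i$'s empirical distribution,
\[
\E_\rho\log F\ge n\sum_{y_i,y_{-i}}p(y_i)\chi_{\beta'}(y_{-i})\log q\bigl(y_i,y_{-i}\mid\beta,\hat a_i,\alpha_{-i}(\beta')\bigr)-C\epsilon n-o(n).
\]
Combine these bounds with \eqref{e:loss}, let $\epsilon\to0$, and add $\Ent(p)$ to both sides. This is \eqref{e:games}.

Part (ii). With independent signals, \eqref{e:games} reads
\[
\mathcal K_i(\hat\beta_i,\hat\beta_i)\le\mathcal K_i(\beta,\beta')+\KL\bigl(\chi_{\beta'}\,\|\,q_{-i}(\cdot\mid\beta,\hat a_i,\alpha_{-i}(\beta'))\bigr).
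\]
The last term is smooth and nonnegative. It vanishes at $\beta=\beta'=\hat\beta_i$, because $\hat a_i=\alpha_i(\hat\beta_i)$, so its gradient vanishes there too. The same point is an interior minimum of the right side. Hence the gradient of $\mathcal K_i$ is zero.

Part (iii). Let $\xi_i$ be the marginal of $\xi$ on $Y_i$, and put $p_i=q_i^*(\cdot\mid\hat a)+\xi_i$. Each $p_i$ lies in the affine space $\{p:\sum p=1,\ \sum p\,(D_i+D_i')=0\}$, which depends on $\hat\beta_i$ and has dimension $|Y_i|-1-d$. By (ii), also $\sum p_iD_i'=0$. For some $i$ and almost every $\hat\beta_i$, this defines a proper affine subspace. As in the proof of Corollary~\ref{c:generic}, the admissible $(\hat\beta_i,p_i)_i$ form a null set in local coordinates of dimension $\sum_i(|Y_i|-1)$. The profile $(\xi_i)_i$ is a locally Lipschitz function of these coordinates, so it lies in a null set that does not depend on the strategies. Since $\xi\mapsto(\xi_i)_i$ is a linear surjection, the preimage of that set is null. \qed

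\begin{lemma}\label{l:monotone}
Suppose action sets are convex and the stage payoffs $u_i(\beta,a)$ are smooth. Suppose the profile of own-action gradients $\nabla u$ satisfies
\[
(\nabla u(\beta,a)-\nabla u(\beta,a'))\cdot(a-a')\le-c|a-a'|^2,
\]
and the Nash equilibrium $\alpha(\beta)$ is smooth. Suppose also that each player's signal has a component whose distribution does not depend on actions and identifies $\beta$. Then Assumption~\ref{a:consistent} holds whenever each period's actions form a Bayes--Nash equilibrium of the stage game.
\end{lemma}
\begin{proof}
Player $i$ has a consistent estimator $b_{i,n}\in B$ based on his past signals, and he can move his action toward $\alpha_i(b_{i,n})$. Optimality gives $\E[\nabla_iu_i(\beta,a_n)\cdot(\alpha_i(b_{i,n})-a_{i,n})]\le0$. Monotonicity and the equilibrium condition at $\alpha(\beta)$ give $\nabla u(\beta,a_n)\cdot(\alpha(\beta)-a_n)\ge c|a_n-\alpha(\beta)|^2$. Summing over players,
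\[
c\,\E|a_n-\alpha(\beta)|^2\le C\sum_i\E|b_{i,n}-\beta|\to0.\qedhere
\]
\end{proof}

\end{document}
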